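# Exact avalanche exponent of the Motter–Lai model on scale-free networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the avalanche statistics of the Motter–Lai overload model on uncorrelated scale-free networks with degree exponent $2<\gamma<3$ and minimum degree at least three. For large networks, the cascade started at a random vertex converges to a cascade on a random tree. We prove that the avalanche exponent is exactly $\tau=2$, independently of $\gamma$, at every tolerance $a$ for which a trigger of given degree causes an avalanche of finite mean size. This includes all $a>1$. The size after any fixed number of shocks has exponent 2 for every $a>0$. For small $a$, infinite avalanches have positive probability. Thus the model has a transition, but the robust power law is a property of the whole subcritical phase.

---

The failure of one element of a network can overload others and start a cascade. The distribution of cascade sizes often has a power-law tail, $p_a(s)\sim s^{-\tau}$, and one would like to know what fixes $\tau$. For the sandpile on scale-free (SF) networks with degree distribution $p_d(k)\sim k^{-\gamma}$, branching process theory gives $\tau=\gamma/(\gamma-1)$ when $2<\gamma<3$ [1]. Overload by shortest-path traffic is harder to treat, since the load of a vertex depends on the entire network.

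The standard model of such overload is due to Motter and Lai (ML) [2]. We take the load of a vertex $v$ to be its betweenness [3],
$$\ell(v)=\sum_{x\ne y}\sigma_{xy}(v)/\sigma_{xy}.\tag{1}$$
The sum runs over ordered connected pairs. Here $\sigma_{xy}$ counts the shortest paths from $x$ to $y$, and $\sigma_{xy}(v)$ counts those containing $v$, endpoints included. The capacity of $v$ is $1+a$ times its initial load. A uniformly chosen trigger $v_0$ is removed, and we set $F_0=\{v_0\}$. In the $n$th shock, loads are recomputed without $F_{n-1}$, and all vertices above capacity are added to form $F_n$. We write $S_n=|F_n|$ and $S=\lim_n S_n$.

Lee, Goh, Kahng, and Kim [4] simulated the model on Barabási–Albert (BA) networks with $10^4$ vertices. They found $\tau\approx2.1(1)$ for $2<\gamma<3$ at $a\approx0.15$, which they identified as a critical point, and an exponent $2.3$ for the first shock. They left the robustness unexplained. Zhao, Park, and Lai [5] estimated the threshold for the removal of a hub. Kornbluth *et al.* studied massive attacks [6], and compared simulations of small attacks with a phenomenological branching process [7]. We know of no derivation of the exponent observed in Ref. [4].

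In this paper, we obtain it rigorously for the configuration model. The $N$ degrees are independent with law $p_d$, and half-edges are paired uniformly, with one added if their number is odd. We assume that $p_d(k)>0$ exactly when $k\ge k_0$, where $k_0\ge3$, and that $k^\gamma p_d(k)$ has a positive finite limit. For every $2<\gamma<3$ we prove the following.

**(I)** For irrational $a$, the sizes $S_n$ and $S$ converge in distribution as $N\to\infty$ to those of a cascade on a random tree, where $S=\infty$ is allowed.

Irrationality only excludes ties between load and capacity. The tree cascade is defined for all $a>0$, and the remaining statements concern it. Let $\langle s\rangle(k)$ be the mean of $S$ when the trigger has degree $k$.

**(II)** For every $a>0$ and $n\ge1$, there is a constant $C$ such that, for large $s$,
$$s^{-1}e^{-C\sqrt{\ln s}}\le P(S_n>s)\le s^{-1}e^{(\ln\ln s)^C}.\tag{2}$$

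**(III)** If $\langle s\rangle(k)$ is finite for one $k$, then the total size $S$ also obeys (2), and $\langle s\rangle(k)=k^{\gamma-1+o(1)}$. Thus $\tau=2$, in the sense that $P(S>s)=s^{-1+o(1)}$.

**(IV)** For every $a>1$, $\langle s\rangle(k)$ is finite. For all sufficiently small $a$, $P(S=\infty)>0$.

Throughout, $\alpha=\gamma-2$. The positive constants $C$ and $\delta$ may depend on $p_d$ and $a$ and may change from line to line. So may the power in the error term $\theta(x)=[\ln(3+x)]^C$. The symbol $\asymp$ means equality up to constant factors.

We begin by constructing the tree cascade. The local limit of the network is a branching tree $T$ whose root $v_0$ has degree law $p_d$ [8]. Every other vertex $v$ has $X_v\ge2$ children, with $P(X=j)=(j+1)p_d(j+1)/\langle k\rangle$. Let $f$ be the generating function of $X$, and $T_v$ the subtree rooted at $v$.

Since $P(X>x)\asymp x^{-\alpha}$, Davies' theorem applies [9]; see also Refs. [10,11]. It states that
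$$Y_v=\lim_{n\to\infty}\alpha^n\ln\#\{\text{descendants of $v$ in generation }n+1\}$$
exists almost surely and has a continuous distribution function $G$ on $(0,\infty)$. It also states that $h(t)=-\ln[1-G(t)]$ satisfies $h(t)/t\to\alpha$. As in Ref. [11], we use the recursion $Y_v=\alpha\max_cY_c$ over the children of $v$, which gives $G(\alpha t)=f(G(t))$.

Because $1-f(1-\epsilon)\asymp\epsilon^\alpha$, the difference $h(t)-\alpha h(t/\alpha)$ is bounded. Iterating, we obtain
$$P(Y>t)\asymp e^{-\alpha t},\qquad P(t<Y<t+C_0)\ge\delta e^{-\alpha t}\tag{3}$$
for $t\ge0$ and a suitable constant $C_0$.

Now remove a finite set $F$. The *potential* $\psi_v$ is the limit of $\alpha^n$ times the logarithm of the number of vertices at distance $n+1$ from $v$ in $T\setminus F$. We set it to zero in finite components. The corresponding limit for one branch at $v$ is a maximum of finitely many terms $\alpha^jY_w$, and different branches involve disjoint subtrees. In an infinite component, exactly one branch therefore attains $\psi_v$, almost surely for all $F$ and $v$. We say that $v$ *points* to the first vertex of that branch. Neighbors in an infinite component satisfy
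$$\psi_w\le\psi_v/\alpha,\quad\text{with equality if and only if $v$ points to $w$.}\tag{4}$$

Following the pointers gives the *ray* of $v$. As $n\to\infty$, the fraction of the vertices at distance $n$ from $v$ that are reached through any fixed vertex of this ray tends to one. In particular, a ray is unchanged by further removals that avoid it.

The *basin* of $v$ consists of the vertices whose rays contain $v$. Its size $B^F(v)$ is the load on the tree. We write $B(v)$ for the initial load and $\phi_v$ for the initial potential, which we call the *level* of $v$. A vertex fails when $B^F(v)>(1+a)B(v)$.

This cascade has a recursive structure. Initially, a child $c$ points to its parent $w$ exactly when $Y_c<\alpha\phi_w$, and then $\phi_c=\alpha\phi_w$. Otherwise it points downward and $\phi_c=Y_c$. Suppose that $z$ has level $\phi$ and points to its parent. Its basin $A=A(z,\phi)$ consists of the descendants reached along paths on which $Y<\alpha^j\phi$ at each depth $j\ge0$. Let $S(z,\phi)$ count the failures in $T_z$ after the parent of $z$ is removed. If $Y_z\ge\phi$, we put $A=\emptyset$ and $S(z,\phi)=0$.

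A child $y\notin A$ of a vertex $x\in A$ is an *exit*. It satisfies $\alpha\phi_x<Y_y<\phi_x/\alpha$, and its ray $y=y_0,y_1,\dots$ runs downward. If $x$ points to $y$ while carrying load $m\le|A|$, each $y_i$ gains $m$, and it fails if $aB(y_i)<m$.

Since $B(y_i)$ increases with $i$, nothing in $T_y$ fails before $y$. When $y$ fails, an initial segment of its ray fails with it, and the subtrees attached to that segment then evolve separately. Hence
$$S(z,\phi)\le|A|+\sum_{(b,b',z')}[1+S(z',\phi')],\qquad\phi'=\alpha^2Y_{b'}.\tag{5}$$
Here $b=y_j$ runs over the failed segments, $b'=y_{j+1}$, and $z'$ is any other child of $b$.

Next, we estimate the basins. Call a vertex $w$ at depth $j$ below $z$ *open at level* $\phi$ if every child leaving the path from $z$ to $w$, from a vertex at depth $i<j$, has $Y<\alpha^{i-1}\phi$. This does not depend on $T_w$. Moreover, $w\in A$ exactly when $w$ is open and $Y_w<\alpha^j\phi$. The mean number of open vertices at depth $j$ is
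$$\prod_{i<j}\mu(\alpha^i\phi),\qquad\mu(t)=f'(G(t/\alpha)).\tag{6}$$
By (3), $\mu(t)\asymp e^{(1-\alpha)t}$ for $t\ge1$. Also $\mu(t)\to0$ as $t\to0$. Summing over $j$ gives
$$E|A(z,\phi)|\le e^{\phi+\theta(\phi)}.\tag{7}$$
In particular, all initial basins are finite.

A bound of this form controls the tail at the root. Consider $Q=1+\sum_z g(z,\alpha\phi_{v_0})$, summed over the children of $v_0$. The choice $g=|A|$ gives $Q=B(v_0)$, and $g=S$ gives the avalanche size. Let $\bar g(\phi)=Eg(z,\phi)$ and $\xi=\alpha^2Y$, so that $P(\xi>t)\asymp e^{-t/\alpha}$. The level of a contributing child is determined by its siblings. Therefore
$$E[Q\mid\text{degree }k]=1+k\,E\,\bar g(\max(\xi_1,\dots,\xi_{k-1})),\tag{8}$$
where the $\xi_i$ are independent copies of $\xi$.

If $\bar g(\phi)\le e^{\phi+\theta(\phi)}$, this is at most $k^{1+\alpha+o(1)}$. Averaging over $k$ also gives
$$E[Q;\ \alpha\phi_{v_0}\le t]\le1+\langle k\rangle E[\bar g(\xi)f'(G(Y));\ \xi\le t]\le e^{\theta(t)},$$
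because $f'(G(Y))\le Ce^{(1-\alpha)\xi/\alpha}$. Furthermore, $P(\alpha\phi_{v_0}>t)\le Ce^{-t/\alpha}$. Markov's inequality with $t=\alpha\ln s$ then yields
$$P(Q>s)\le s^{-1}e^{\theta(\ln s)}.\tag{9}$$

We can now treat a fixed number of shocks. Let $M_n\supset F_n$ be the union of the initial basins of the vertices in $F_n$. Only vertices of $M_n$ have changed their rays. A newly failing vertex $v\notin M_n$ must therefore lie on more than $aB(v)$ of the changed rays. Among these finitely many vertices $v$, keep those with no other one farther along their ray. Their basins cover $M_{n+1}\setminus M_n$, and each changed ray meets at most one of them. Thus $|M_{n+1}|\le(1+1/a)|M_n|$, and
$$S_n\le(1+1/a)^nB(v_0).$$
Together with (7) and (9), this proves the upper bound in (II).

For the lower bound, take $\phi$ large. Choose $j$ with $\lambda=\alpha^j\phi\in[\sqrt\phi,\sqrt\phi/\alpha)$, and put $\lambda_-=\lambda-C_0$. Call a vertex $x$ at depth $j$ below $z$ *turning* if it is open at level $\alpha^{-j}\lambda_-$ and $\lambda_-<Y_x<\lambda$. Since $\alpha^{-j}\lambda_-=\phi-O(\sqrt\phi)$, Eqs. (3) and (6) give at least $e^{\phi-C\sqrt\phi}$ turning vertices on average.

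Suppose that the actual level of $z$ lies in $[\phi,\phi/\alpha]$. Then a turning vertex $x$ belongs to the basin of $z$, and its child $y$ with the largest $Y$ is an exit. Once the parent of $z$ is removed, the upward branch at $x$ has growth rate below $\lambda_-$. So $x$ now points to $y$.

Fix an integer $K\ge\max(a,k_0)$. Require in addition that $x$ have exactly $K$ other children, all with $Y<1$. Require also that $y$ have $k_0-1$ children, all with $\alpha^2Y\in(\lambda_-,\lambda)$. By (3), a subtree $T_x$ has this form with probability at least $e^{-C\lambda}$. In that case $B(y)=1$, while the new load of $y$ is $K+2$, so $y$ fails at once. The number $\nu\le|A(z,\phi)|$ of such $x$ thus satisfies $E\nu\ge e^{\phi-C\sqrt\phi}$. Equation (7) and the tail bound (10), proved independently below, give $E\nu^2\le e^{(2+\alpha)\phi+\theta(\phi)}$.

Let the trigger have degree $k$ and take $\phi=\alpha\ln k$. The sum of the $k$ independent copies of $\nu$ has relative variance at most $k^{\alpha^2-1+o(1)}$, which tends to zero. Also, $\alpha\phi_{v_0}\in[\phi,\phi/\alpha]$ with probability bounded below. Hence
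$$S_1\ge k^{1+\alpha}e^{-C\sqrt{\ln k}}$$
with probability at least $\delta$. Degrees above $k$ have probability $\asymp k^{-1-\alpha}$. This proves (II) and both lower bounds in (III).

We turn to the upper bound for the entire avalanche. The difficulty is that the same displaced traffic can destroy one exit after another. We shall show that this cannot drive the potential of a vertex far below the logarithm of its degree.

Take a scale $u\ge\phi+u_0$, where $u_0$ is a large constant, and write $L=u^4$ and $\theta=\theta(u)$. Call a child $c$ *$t$-typical* if $X_c\ge e^{t-1}$ and $Y_c<t$. By (3), this has probability at least $\delta e^{-\alpha t}$ for $t$ above a constant $t_0$. Label vertices by their sequences of child numbers. We call $T_z$ *regular at scale $u$* if the following hold for every $w$ of depth at most $u$ whose label has entries at most $e^{u^2}$.

(R1) $X_w\le Le^{Y_w}$ and $Y_w\ge u^{-C}$.

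(R2) If $t\ge t_0$ and $X_we^{-\alpha t}\ge L$, then $w$ has at least $X_we^{-\alpha t}/L$ children that are $t$-typical.

(R3) Let $r\le u$, and let $g_0,\dots,g_r\in[0,u^2]$ satisfy $\alpha g_{i+1}\le g_i$. The number of downward paths $w=w_0,\dots,w_r$ with $\ln X_{w_i}\le g_i$ for all $i$ is at most $(2L)^r\exp[g_0+(1-\alpha)\sum_{i=1}^rg_i]$.

Regularity fails with probability at most $e^{-\delta u^4}$. Indeed, given $X_w>L$, Eq. (3) bounds the failure probability of the first part of (R1) by $(1-\delta L/X_w)^{X_w}$. The second part follows from $G(\alpha t)\le G(t)^2$. Condition (R2) is the Chernoff bound at $\lfloor t\rfloor$.

For (R3), round the cutoffs up to integers, and let $N_i$ be the total number of children at the ends of the allowed paths of length $i$. Since $E[X;X\le e^g]\le Ce^{(1-\alpha)g}$, Bernstein's inequality gives
$$N_{i+1}\le L\,[N_ie^{(1-\alpha)g_{i+1}}+e^{g_{i+1}}]$$
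except with probability $e^{-\delta L}$. Induction using $\alpha g_{i+1}\le g_i$ gives (R3). There are only $e^{O(u^3)}$ labels and integer sequences, so a union bound suffices.

In a regular tree, (R1) shows that $A$ has depth $O(\ln u)$. Every vertex used below has depth $O(\ln u)$ and ancestors with $Y=O(u)$, so the conditions apply to it. Taking $g_i=\alpha^i\phi+\ln L$ in (R3), we find
$$P\big(|A|>e^{(1+\alpha)\phi+\theta(u)}\big)\le e^{-\delta u^4}\qquad(u\ge\phi+u_0).\tag{10}$$

Regularity also bounds capacities from below. Define
$$\Lambda(t,\phi)=\inf_{j\in\mathbb Z}\,(\alpha^{-j}t+\alpha^{j+1}\phi).$$
A similar minimum appears in the distance law of Ref. [10]. This function increases in both arguments and satisfies
$$\Lambda(t/\alpha,\alpha\phi)=\Lambda(t,\phi),\qquad\Lambda(t,t)=(1+\alpha)t.\tag{11}$$
For $0<t<\phi$ the infimum is attained at some $j\ge0$. Thus $\Lambda\ge t$ there, and its slope in $t$ is at least one.

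Put $\kappa=5\ln u/(1-\alpha)$ and $t_w=\ln X_w-\kappa$. By (R1), $t_w\le Y_w\le\phi_w$. If $t_w>0$, then (R2) with $t=\alpha^{-1}\ln(X_w/L)$ provides a typical child $c$, which we call the *successor* of $w$. It satisfies
$$t_c>t_w/\alpha,\qquad\alpha Y_c<\ln(X_w/L)<t_w+\kappa.\tag{12}$$
We claim that, whenever $t_w>0$,
$$\ln B(w)\ge\Lambda(t_w,\phi_w)-\theta.\tag{13}$$

If $\ln(X_w/L)\le\alpha^2\phi_w$, the successor lies in the basin of $w$. By (11) and (12), it then suffices to prove (13) for the successor. After $O(\ln u)$ such steps, we reach a vertex $w$ with $\ln(X_w/L)>\alpha^2\phi_w$. Apply (R2) to successive generations with $t=\alpha\phi_w,\alpha^2\phi_w,\dots$, as long as $t\ge C\ln u$. All the typical descendants so obtained lie in the basin. Hence
$$\ln B(w)\ge t_w-\alpha^2\phi_w+\sum_{j\ge1}(\alpha^j-\alpha^{j+2})\phi_w-\theta=t_w+\alpha\phi_w-\theta,$$
which proves (13).

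The central estimate is that, in a regular tree, every surviving $h\in A$ satisfies
$$\ln X_h\le\psi_h+\theta\quad\text{at all times.}\tag{14}$$
Call $h\in A$ *broken* if at some time it is alive with $\psi_h<t_h$. It suffices to show that $t_h\le\theta$ for every broken $h$.

Let $h$ be broken, and suppose that its successor $c$ is not a broken vertex of $A$. While $c$ is alive, $\psi_c\ge t_c$; for an exit this follows from $\psi_c=Y_c$. By (4) and (12), $c$ must already have failed when $\psi_h<t_h$. The load that $c$ receives from $T_c$ never exceeds $B(c)$. So when $c$ was overloaded, $h$ pointed to it, and $h$ survived that shock. The load $m$ and the potential of $h$ at that moment obey
$$aB(c)<m\le(1+a)B(h),\qquad\psi_h\le\alpha Y_c<t_h+\kappa.\tag{15}$$

We first deduce that every broken $h$ satisfies
$$t_h\le\alpha^2\phi_h+\theta.\tag{16}$$
If $t_h>\alpha^2\phi_h$, then $Y_c\ge t_c>\alpha\phi_h$, so $c$ is an exit and (15) applies. Equations (11) and (13) give $\ln B(c)\ge(1+\alpha)t_h/\alpha-\theta$. Conditions (R1) and (R3) give $\ln B(h)\le t_h+\alpha\phi_h+\theta$. Inserting both in (15) proves (16).

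Now choose a broken $h$ that maximizes $q=\alpha^{d(h)}t_h$, where $d(h)$ is its depth below $z$. By (12), its successor is not a broken vertex of $A$, so (15) applies again. Since $\phi_c\ge\alpha\phi_h$, Eqs. (11) and (13) give
$$\ln m\ge\Lambda(q,\phi)-\theta.\tag{17}$$

On the other hand, any vertex $w$ at depth $d$ that contributes to $m$ has
$$\ln X_w\le g_d+\theta,\qquad g_d=\min(\alpha^{-d}q,\ \alpha^{d+2}\phi).$$
For broken $w$, this follows from the choice of $q$ and from (16). For other $w$, Eqs. (4) and (15) give $t_w\le\psi_w\le\alpha^{|d-d(h)|}(t_h+\kappa)$. This implies the same bound, by the definition of $q$ and by (16) for $h$.

The ray of such a $w$ climbs to $h$ or to one of its $O(\ln u)$ ancestors, and then descends to $h$. Apply (R3) at each of these vertices. With $g_d$ defined for all integers $d$, we have $g_{i-j}\ge\alpha^jg_i$ for $j\ge0$, and hence $g_i\le(1-\alpha)\sum_{d\le i}g_d$. Therefore
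$$\ln m\le(1-\alpha)\sum_{d\in\mathbb Z}g_d+\theta\le\inf_{j\in\mathbb Z}(\alpha^{-j}q+\alpha^{j+3}\phi)+\theta=\alpha\Lambda(q,\phi)+\theta.\tag{18}$$
Because $\alpha<1$, Eqs. (17) and (18) force $\Lambda(q,\phi)\le\theta$. Every broken $w$ then has $t_w\le\Lambda(t_w,\phi_w)\le\Lambda(q,\phi)\le\theta$. This proves (14).

Next, we use (14) to count the terms of (5). Let $b=y_j$, let $x$ be the parent of the exit $y_0$, and let $d$ be the depth of $x$. Put $t=Y_{y_0}=\alpha^{j-1}\phi'$, and assume regularity at a scale $u\ge\phi+\phi'+u_0$. Since $t>\alpha\phi_x\ge u^{-C}$, both $d$ and $j$ are $O(\ln u)$.

When $y_0$ is overloaded, $\psi_x=\alpha t$. By (4) and (14), a vertex that contributes to the load of $x$ from distance $i$ has $\ln X\le\alpha^{i+1}t+\theta$. Applying (R3) at $x$ and its ancestors bounds that load by $e^{(1+\alpha)\alpha t+\theta}$. Up to the factor $1/a$, this also bounds $B(y_i)$ for $i\le j$.

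The vertex $y_i$ has level $\alpha^{-i}t$, and (11) gives $\Lambda(\alpha^{i+2}t,\alpha^{-i}t)=(1+\alpha)\alpha t$. So (13) and the slope bound limit its degree. Along the path from $z$ to $b$ we obtain
$$\ln X\le\theta+\begin{cases}\alpha^i\phi&\text{at depth }i<d,\\ \alpha t&\text{at }x,\\ \alpha^{i+2}t&\text{at }y_i,\ i\le j.\end{cases}\tag{19}$$

Fix $\phi'$, and count the triples $(b,b',z')$ subject only to (19). Each cutoff $e^g$ contributes a mean factor at most $Ce^{(1-\alpha)g}$. The choice of $z'$ contributes one further factor $X_b$. For given $d$ and $j$, the logarithm of the product is at most
$$\phi-\alpha^d\phi+\alpha t+(1-\alpha)\alpha^{j+2}t+\theta\ \le\ \phi+\alpha(1-\alpha)\phi'+\theta.\tag{20}$$
Here we used $\alpha t<\alpha^d\phi$, which holds for an exit.

To include irregular trees, fix the labels of a triple. Condition on $T_{b'}$, on $T_{z'}$, and on the offspring numbers along the path from $z$ to $b$. Impose (R1)–(R3) only on vertices and paths outside the two conditioned subtrees, omit the lower bound on $Y_b$, and count only unconditioned children in (R2). At most two terms in each count are conditioned, so the conditional failure probability is still at most $e^{-\delta u^4}$. The proof of (19) uses only these weaker conditions, since $b\notin A$ and all typical children can be chosen off the path.

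Now use the first regular scale among $2^n(\phi+\phi'+u_0)$, $n\ge0$. The failure probabilities outweigh the growth of $e^{\theta(u)}$. Summing over $n$, $d$, and $j$ therefore preserves (20), with an error $\theta(\phi+\phi')\le\theta(\phi)+(1-\alpha)^2\phi'$. This bound is uniform in the two conditioned subtrees, which are independent copies of the branching tree.

Let $\bar S_s(\phi)=E\min[S(z,\phi),s]$. Equations (5), (7), and (20) give
$$\bar S_s(\phi)\le e^{\phi+\theta(\phi)}(1+\rho_s),\qquad\rho_s=E\big[e^{(1-\alpha)\xi}\bar S_s(\xi)\big]<\infty,\tag{21}$$
with constants independent of $s$. Since $2-\alpha<1/\alpha$, the variable $e^{(2-\alpha)\xi+\theta(\xi)}$ is integrable. Choose a compact interval $I\subset(0,\infty)$ outside which its integral is at most $1/2$. Substituting the first relation of (21) into the second gives
$$\rho_s\le\tfrac12(1+\rho_s)+C\,E[\bar S_\infty(\xi);\ \xi\in I].\tag{22}$$

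On $I$, the law of the maximum in (8) is bounded below by a positive multiple of the law of $\xi$. If $\langle s\rangle(k)$ is finite for one $k$, the last term of (22) is therefore finite. Then $\rho_s$ is bounded, and $\bar S_\infty(\phi)\le e^{\phi+\theta(\phi)}$. Equations (8) and (9) complete the proof of (III).

We now show that the mean is finite for $a>1$. Condition on the shape of $A$ as an ordered tree. A vertex $x$ with $n$ children in $A$ has $n'$ exits with probability proportional to
$$P(X=n+n')\binom{n+n'}{n'}p_x^{\,n'},\qquad p_x=G(\phi_x/\alpha)-G(\alpha\phi_x).$$
The numbers $p_x$ are bounded away from one, uniformly in the level. Up to bounded factors, this is a negative binomial law restricted to $n+n'\ge k_0-1$ and reweighted by a decreasing function. Its mean is at most $C(n+1)$. Hence $A$ has at most $C|A|$ exits on average.

Let $\Psi(m)$ be the supremum of the conditional mean of $S(z,\phi)$ over all levels and all shapes with at most $m$ vertices. Enlarge each failed segment in (5) to include all $y_i$ with $B(y_i)<m/a$. For each exit, this segment and the children pointing into it number fewer than $m/a$ vertices, and each such child has a basin smaller than $m/a$. The selection of a child depends on its own subtree only through the shape of its basin. Consequently,
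$$\Psi(m)\le m+Cm^2[1+\Psi(m/a)],$$
with $\Psi(m)=0$ for $m<1$. For $a>1$ this gives $\Psi(m)\le\exp[C\ln^2(m+1)]$. By (10), $E\Psi(|A|)$ is bounded for $\phi\in I$. Thus the last term of (22) is finite, and (21) and (8) give $\langle s\rangle(k)<\infty$.

For small $a$, we embed a surviving branching process in the cascade. Fix $\phi$ so large that $G(\phi)\ge1/2$ and the mean number of turning vertices exceeds two. Call $z$ *good* if $Y_z<\phi$ and $|A(z,\phi/\alpha)|\le K$.

For each turning vertex below $z$, follow the ray of the exit to which it turns, up to the unique $y_j$ with $\alpha Y_{y_j}\in[\phi,\phi/\alpha)$. Let $z'$ be the first child of $y_j$ off the ray. Declare $z'$ an *offspring* of $z$ if it is good and the rest of the basin of $y_j$ has at most $K$ vertices.

The subtree of $z'$ is conditioned only on not having the largest $Y$ among its siblings, so $Y_{z'}<\phi$ with probability at least $1/2$. By monotone convergence, a good vertex has more than one offspring on average when $K$ is large. Replacing the subtree of an offspring by another good tree changes neither the selection nor the goodness of $z$. These subtrees are therefore independent copies of a good tree, and the offspring form a supercritical Galton–Watson process.

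If $a<1/(2K)$, one extra unit of load destroys each selected $y_j$. Its child $z'$ then loses its parent and has a level in $[\phi,\phi/\alpha)$, so the construction repeats. With positive probability, the trigger has a good child at such a level and the process survives. This proves (IV).

It remains to prove (I). Fix $\beta\in(1/2,1/(1+\alpha))$. With probability tending to one, the total degree is $O(N)$, and the vertices of degree at least $k$ carry at least $\delta Nk^{-\alpha}$ half-edges for all $1\le k\le N^\beta$. We work with such degree sequences. With probability tending to one, the network is also connected [8] and has diameter $O(\ln\ln N)$ [12], so we may discard the event that the diameter exceeds $\ln N$.

We couple the network to $T$ so that balls of any fixed radius about $v_0$ agree with probability tending to one [8]. Error terms below are meant in probability. Since ball sizes are tight, a vertex set of small expected density is unlikely to meet such a ball.

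We first show that traffic between distant endpoints is negligible. Let $\ell_R(v)$ be the part of (1) with both endpoints farther than $R$ from $v$. We claim that, for every $\epsilon>0$,
$$\lim_{R\to\infty}\limsup_{N\to\infty}P\big(\ell_R(v_0)>\epsilon N\big)=0.\tag{23}$$

Explore from a random vertex $x$ in breadth-first order. Stop when the total degree $U$ of the discovered vertices exceeds $H=N^{1/2}(\ln N)^{1/4}$, and let $r_x$ be the radius reached. Each pairing closes a cycle with probability at most $U/N$. Except with probability $\epsilon_N=e^{-\delta\sqrt{\ln N}}$, the number $J$ of such pairings is at most $3\sqrt{\ln N}$, and none occurs while $U\le N^{1/4}$. At every stage, at least $U/3-2J$ discovered half-edges are unpaired.

An exploration from a second random vertex $y$ either meets the first or also ends with at least $H/4$ unpaired half-edges. In the latter case, the two are joined except with probability $e^{-\delta H^2/N}$. So, up to probability $O(\epsilon_N)$, the distance from $x$ to $y$ is at most $r_x+r_y+1$. Each vertex on a shortest path is then within $r_x$ of $x$ or within $r_y$ of $y$.

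Take $n\le r_x$, and expose all edges at vertices closer than $n$ to $x$. Let $Z_n$ count the half-edges left unpaired, and let $U$ and $J$ refer to the preceding stage $n-1$. For $y$ outside the ball, let $\omega_h$ count the shortest paths from the ball to $y$ that leave through the half-edge $h$. Conditionally on the exposure, the $\omega_h$ are exchangeable, and $\sigma_{xy}\ge\sum_h\omega_h$.

A connected graph with $J$ independent cycles has at most $2^J$ paths between two vertices. Hence the sum of $\sigma_{xv}$ over the vertices $v$ at distance $n$ is at most $2^JZ_{n-1}$. The $n$th vertex of a uniformly chosen shortest path from $x$ to $y$ therefore has degree at most $K$ with conditional probability at most
$$K\,2^JZ_{n-1}/Z_n.\tag{24}$$

Choose $\eta>1$ with $\eta\alpha<1$ and $\eta<2\beta$, and write $Z=Z_{n-1}\le H$. Stage $n$ has at least $Z/2$ pairings. Until one of them discovers a vertex of degree at least $Z^\eta$, each does so with probability at least $\delta Z^{-\eta\alpha}$. Thus $Z_n\ge Z^\eta-Z$ except with probability $\exp(-\delta Z^{1-\eta\alpha})$, and the probability bounded in (24) averages to at most $CK2^JZ^{1-\eta}$.

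If $U\le N^{1/4}$, then $J=0$ and $Z\ge2^{n-1}$. Otherwise $Z\ge N^{1/5}$ and $2^J=N^{o(1)}$. Sum over $R<n\le\ln N$ and over both ends of the path, noting that $\epsilon_N\ln N\to0$. The mean of $\ell_R(v_0)/N$, restricted to triggers of degree at most $K$, is then at most $CK2^{-(\eta-1)R}+o(1)$. This proves (23).

The same symmetry shows that traffic follows the rays. Fix a finite $F\subset T$ and a vertex $x$ in an infinite component of $T\setminus F$. Expose a large fixed ball about $x$ that contains $F$. The unpaired half-edges reachable from $x$ within the ball, avoiding $F$, are exchangeable. The exploration above, started from them, connects $x$ to all but $o(N)$ vertices without using $F$. Each of these half-edges thus carries the same expected share of the traffic from $x$. As the radius grows, almost all of them lie beyond any fixed vertex of the ray. Hence a fraction $1-o(1)$ of this traffic follows the ray for any fixed number of steps.

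Combining this with (23), we obtain for each fixed $v\in T$
$$\ell(v)=2N[B(v)+o(1)].\tag{25}$$
Moreover, pairs with no endpoint in the basin of $v$ contribute only $o(N)$.

Now remove $F$, and let $M$ be the union of its initial basins. Suppose that a fraction $p<1$ of the shortest paths of a pair meets $F$. The new path distribution is the old one conditioned to avoid $F$, so its contribution to any vertex changes by at most $p$. This bound is trivial for $p=1$. By (25), pairs with no endpoint in $M$ therefore change all loads by $o(N)$, uniformly.

Let $M'\subset M$ consist of the vertices that remain in infinite components. For $x\in M'$, choose $x'\notin M$ on its new ray. Almost all traffic from $x$ passes through $x'$, and continues along a uniformly chosen shortest path from $x'$. That path is asymptotically unaffected by $F$, since the ray of $x'$ avoids $F$. Writing $\pi_x(v)=N^{-1}\sum_y\sigma_{xy}(v)/\sigma_{xy}$ for the intact network, we find that the new load $\ell^F$ satisfies
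$$\frac{\ell^F(v)-\ell(v)}{2N}=\sum_{x\in M'}\big[\mathbf 1_{v\in[x,x')}+\pi_{x'}(v)\big]-\sum_{x\in M}\pi_x(v)+o(1),\tag{26}$$
uniformly over all surviving vertices $v$. Here $[x,x')$ is the segment of the ray before $x'$. For fixed $v$, this gives $\ell^F(v)/2N\to B^F(v)$. Since $a$ is irrational, the network and the tree have the same failures within any fixed radius.

Distant failures must still be excluded. Every initial load is at least $2(N-1)$. By (26), a distant failing vertex $v$ must have $\ell(v)\le KN$ and $\pi_{x'}(v)\ge\epsilon$ for some $x'$, where $K$ and $\epsilon$ depend only on $a$ and $|M|$.

By the statement following (25), the vertices $v$ with $\pi_w(v)\ge\epsilon$ for some $w$ farther away than $R$ have vanishing expected density, as $N\to\infty$ and then $R\to\infty$. Since $\ell(v)=N\sum_w\pi_w(v)$, each of them with $\ell(v)\le KN$ has at most $K/\epsilon$ such sources $w$. These sources thus also have vanishing density, and with probability tending to one they include none of the vertices $x'$.

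By induction, the sets $F_n$ in the network and in the tree agree with probability tending to one. The event $S\le s$ is decided within $s$ shocks, so (I) follows.

Finally, we compare these results with earlier work. A trigger of degree $k$ causes about $k^{\gamma-1}$ failures, while degrees above $k$ have probability of order $k^{-(\gamma-1)}$. This is why $\gamma$ cancels. The same cancellation gives the load exponent 2 on SF trees [13]. Our mean size agrees with the relation $\langle s\rangle\sim k^{(\gamma-1)/(\tau-1)}$ proposed in Ref. [4]. That cascades can inherit a power law without criticality was shown in Ref. [14] for flow networks with heavy-tailed vertex weights. Here all pairs exchange equal traffic, and the tail comes from the topology.

The value $\tau=2$ lies within the error bar of Ref. [4]. On the networks treated here, however, the first shock has the same exponent, and observing this power law does not locate a critical tolerance. Reference [4] used BA networks and divided packets evenly at branching points, rather than evenly among shortest paths; our proofs do not cover those variants. We also have not located the transition or shown that it is unique.

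In conclusion, the ML cascade on the configuration model with $2<\gamma<3$ and minimum degree at least three has an exact description on a random tree. Its avalanche exponent is $\tau=2$ wherever the mean size at fixed trigger degree is finite, and in particular for all $a>1$. The same exponent governs any fixed number of shocks at every tolerance, while sufficiently small tolerances allow infinite avalanches.

---

[1] K.-I. Goh, D.-S. Lee, B. Kahng, and D. Kim, Phys. Rev. Lett. **91**, 148701 (2003).

[2] A. E. Motter and Y.-C. Lai, Phys. Rev. E **66**, 065102(R) (2002).

[3] L. C. Freeman, Sociometry **40**, 35 (1977).

[4] E. J. Lee, K.-I. Goh, B. Kahng, and D. Kim, Phys. Rev. E **71**, 056108 (2005).

[5] L. Zhao, K. Park, and Y.-C. Lai, Phys. Rev. E **70**, 035101(R) (2004).

[6] Y. Kornbluth *et al.*, arXiv:1802.03901.

[7] Y. Kornbluth, G. Cwilich, S. V. Buldyrev, S. Soltan, and G. Zussman, arXiv:2008.01141.

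[8] R. van der Hofstad, *Random Graphs and Complex Networks*, Vol. 2 (Cambridge University Press, 2024), Chap. 4.

[9] P. L. Davies, J. Appl. Probab. **15**, 466 (1978).

[10] R. van der Hofstad, G. Hooghiemstra, and D. Znamenski, Electron. J. Probab. **12**, 703 (2007).

[11] E. Baroni, R. van der Hofstad, and J. Komjáthy, arXiv:1408.0475; R. van der Hofstad and J. Komjáthy, arXiv:1503.09046, Theorem 2.1.

[12] F. Caravenna, A. Garavaglia, and R. van der Hofstad, arXiv:1605.02714, Theorem 1.3.

[13] G. Szabó, M. Alava, and J. Kertész, Phys. Rev. E **66**, 026101 (2002).

[14] T. Nesti, F. Sloothaak, and B. Zwart, Phys. Rev. Lett. **125**, 058301 (2020); A. Janicka, F. Sloothaak, M. Vlasiou, and B. Zwart, arXiv:2601.01975.
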